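# Spin correlations across the Shastry–Sutherland line of the spin-half chain with dimerization and frustration

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the antiferromagnetic spin-half chain with exchange alternation $\delta$ and next-nearest-neighbor exchange $J_2$ near the line $2J_2+\delta=1$. This line has been regarded as the boundary between Néel and spiral short-range order. We prove that it is not such a boundary at any $0<\delta<1$. In a neighborhood of the line, $(-1)^{l-i}\langle\vec S_i\cdot\vec S_l\rangle$ has the sign of $1-\delta-2J_2$ for every pair of spins in different dimers, however far apart. It decays as $r^{-1/2}e^{-r/\xi}$ to the left of the line and as $-r^{-3/2}e^{-r/\xi}$ to the right, with no incommensurate modulation. The correlation length $\xi$ has a nonzero limit and a kink at the line, and we obtain the crossover between the two decay laws. The structure factor peaks at $\pi$ on both sides. The proof does not expand in $\delta$ or $1-\delta$.

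PACS numbers: 75.10.Jm, 75.50.Ee

## I. INTRODUCTION

The spin-half chain with competing exchanges is a standard setting for the onset of incommensurate correlations. Its ground state is a product of singlets at the Majumdar–Ghosh point $J_2=1/2$, $\delta=0$ [1], and along the whole Shastry–Sutherland line $2J_2+\delta=1$ [2]. From density-matrix renormalization-group data, Chitra, Pati, Krishnamurthy, Sen and Ramasesha [3] identified this line as a disorder line. They placed a Néel phase to its left and a spiral phase to its right, with the peak of the structure factor leaving $\pi$ on the line.

Later work separated two notions of onset [4,5]. The peak leaves $\pi$ at a Lifshitz point, while the real-space correlations become incommensurate at a disorder point. For $\delta=0$, Bursill *et al.* [4] located these at $J_2\simeq0.5206$ and $J_2=1/2$; see Ref. [6] for a recent study. For the dimerized chain, Watanabe and Yokoyama [7] concluded numerically that real-space incommensurability begins on the Shastry–Sutherland line. The usual explanation of such an onset is that two branch points of the structure factor collide and move off into the complex plane [8]. On the other hand, a strong-dimerization series shows that the minimum of the triplet dispersion becomes incommensurate only beyond the line [9]. We know of no rigorous determination of the long-distance correlations on either side.

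In this paper we determine them near every point of the line with $0<\delta<1$. Two branch points do meet on the line, but they pass through each other and remain real. The correlations therefore reverse their sign and change their power-law prefactor, while staying commensurate. This corrects the phase diagram of Ref. [3] and also its real-space version in Ref. [7].

We use the sign-free dimer basis of Nakamura, which adapts the Kennedy–Tasaki transformation [10]. Our renewal and coarse-graining scheme follows the strategy of Campanino, Ioffe and Velenik for Ising correlations [11], and one step uses the idea of Kesten's pattern theorem [12]. The estimates needed here are proved below. Section II sets up a diagram expansion, Section III proves the main estimate, and Section IV derives the results.

## II. THE HAMILTONIAN AND THE DIAGRAM EXPANSION

On a ring of $2N$ spins, let
$$H=\sum_i[1-(-1)^i\delta]\,\vec S_i\cdot\vec S_{i+1}+J_2\sum_i\vec S_i\cdot\vec S_{i+2}.\tag{1}$$
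*Dimer* $j$ consists of spins $2j-1$ and $2j$. *Link* $j$ is the weak bond joining dimers $j$ and $j+1$. Label the Pauli matrices $\sigma^a$ by the nonzero elements of $\mathbb G=\mathbb Z_2\times\mathbb Z_2$. Put $\chi_a(\alpha)=1$ for $\alpha\in\{0,a\}$ and $\chi_a(\alpha)=-1$ otherwise, and define
$$A_j^a=-\sigma^a_{2j-1}\sigma^a_{2j},\qquad B_j^a=-\sigma^a_{2j}\sigma^a_{2j+1},\qquad P_j^a=\tfrac12(1-A_j^a).$$

Each dimer has a basis labelled by a *charge* $\alpha\in\mathbb G$, in which $A^a=\chi_a(\alpha)$. The singlet has $\alpha=0$. We call the other three states *occupied* and denote their projector by $n_j$, so that $\sum_aP^a_j=2n_j$. Up to a phase, $B_j^a$ adds $a$ to the charges of dimers $j$ and $j+1$.

The next-nearest-neighbor products $\sigma^a\sigma^a$ are $A^a_jB^a_j$ and $B^a_jA^a_{j+1}$. Dropping a constant, we obtain
$$\frac H{1+\delta}=\sum_jn_j-\sum_{j,a}B_j^a\big[\varepsilon+g(P_j^a+P_{j+1}^a)\big],\qquad g=\frac{J_2}{2(1+\delta)},\quad\varepsilon=\frac{1-\delta-2J_2}{4(1+\delta)}.\tag{2}$$
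The segment of interest is $\varepsilon=0$, $0<g<1/4$. We fix a point on it, and all constants may depend on this point. The ground state there is the product of singlets $|D\rangle$.

Theorem 2 of Yarotsky [13] concerns translation-invariant Hamiltonians $\sum_j(h_j+\phi_j+\phi'_j)$. It assumes that $h_j$ is diagonal in a product basis, with a unique product ground state and gap at least 1, and that $-xh_j\le\phi_j\le xh_j$ for some $x<1$. If $\|\phi_j'\|$ is small enough, depending on $x$ and the range, the ground state on rings is unique and gapped and has a thermodynamic limit. This applies to twice the operator (2), with $h_j=n_j+n_{j+1}$, $x=4g$ and $\|\phi_j'\|\le6|\varepsilon|$. We write $\langle\cdot\rangle$ for the limiting state.

### A. Diagrams

Expand the imaginary-time evolution in the off-diagonal part of Eq. (2). A *diagram* is a history of the charges which vanishes at early and late times. An *event* on link $j$ adds a charge $a\neq0$ to both adjacent dimers. It is of one of three types:

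- *free*, with weight $\varepsilon$;
- *witnessed from the left*, with weight $g$, which requires $\alpha_j\notin\{0,a\}$;
- *witnessed from the right*, with weight $g$, which requires $\alpha_{j+1}\notin\{0,a\}$.

We also allow *terminals*. A terminal adds a prescribed nonzero charge to a prescribed dimer at a prescribed time, possibly subject to the witness condition on that dimer. It has weight 1. To *mark* an event means to prescribe it, so that it acts as two terminals.

If $\ell$ is the total length of the occupied time intervals, the weight and size of a diagram $\gamma$ are
$$w(\gamma)=e^{-\ell}\,\varepsilon^{\#\text{free}}g^{\#\text{witnessed}},\qquad|\gamma|=\ell+\#\text{events}.$$
Sums over diagrams include integration over the event times.

The occupied intervals, joined by the events, form connected *components*. A witness is occupied both before and after its event. Hence **the earliest and the latest operation of a component is a free event or a terminal.**

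Fix $\theta>0$ with $4ge^\theta<1-\theta$.

**Lemma 1.** *For any set of terminals, the diagrams without free events satisfy $\sum w(\gamma)e^{\theta|\gamma|}\le1$.*

*Proof.* Between terminals, the sum is generated by a matrix on charge configurations. In a configuration with $n$ occupied dimers, its diagonal entry is $-(1-\theta)n$. The off-diagonal entries in that row are nonnegative and add up to at most $4ge^\theta n$, because each occupied dimer can witness two charges on each of two links. The semigroup is therefore substochastic, and so is each terminal. The sum is one entry of a product of such matrices. ∎

**Lemma 2.** *Consider diagrams of size at most $S$ in which every component contains one of $K$ given terminals. For $0<\lambda\le1$, the possible times, links, charges and types of $T$ marked events form a set of measure at most*
$$(T+1)^Ke^{2\lambda(S+K)}(C/\lambda^2)^T.$$

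*Proof.* Join the events and terminals of each component by a spanning tree of occupied intervals. In the metric $|\Delta t|+|\Delta j|$, these trees have total length at most $S+K$. Walking around each tree from a terminal lists the marks in at most $K$ sequences, with total step length at most $2(S+K)$. Bound the indicator of this condition by $e^{2\lambda(S+K)}\prod e^{-\lambda(\text{step})}$ and integrate over each step. ∎

Now take connected diagrams with two given terminals, and mark all $T$ free events. By Lemmas 1 and 2 with $\lambda=\theta/8$, the diagrams with $n\le|\gamma|<n+1$ contribute at most $C(T+1)^2e^{-\theta n/4}(C|\varepsilon|)^T$ to $\sum|w|e^{\theta|\gamma|/2}$. For small $|\varepsilon|$, therefore,
$$\sum|w(\gamma)|e^{\theta|\gamma|/2}\le C,\tag{3}$$
and the bound becomes $C|\varepsilon|$ if at least one free event is required. The bound $C|\varepsilon|$ also holds for *closed* components, those without terminals, counted modulo translations. To see this, use the earliest event as the root.

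### B. The correlation function

Let spin $i$ lie in dimer $0$ and spin $l$ in dimer $r\geq 1$. For each of the four choices within these dimers, put
$$c(r)=(-1)^{l-i}\langle\vec S_i\cdot\vec S_l\rangle=\tfrac34(-1)^{l-i}\langle\sigma_i^a\sigma_l^a\rangle.$$
The two spin operators are terminals of charge $a$, the *source* and the *sink*. By charge conservation they lie in the same component, which we call the *line*.

The amplitude of a history is a product of single-dimer matrix elements, so it factorizes over components. To find the phase of one component, use the states $|h\rangle=\prod_jB_j^{h_j}|D\rangle$, where $B_j^0=1$. Since $B^a_jB^{a'}_j=B^{a+a'}_j$, every event has matrix element $+1$ in this basis. Also $A_j^a=\chi_a(h_{j-1}+h_j)$.

Define the *height* $h_j(t)$ of a link as the sum of the charges of its events up to time $t$. A closed component has amplitude $w$. The operator $(-1)^{l-i}\sigma_i^a\sigma_l^a$ is the product of all the $A^a$ and $B^a$ between $i$ and $l$. A line therefore has amplitude $\mathrm{sgn}(\gamma)w(\gamma)$, with
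$$\mathrm{sgn}(\gamma)=\chi_a\big(h_{\lfloor i/2\rfloor}(0)\big)\,\chi_a\big(h_{\lfloor l/2\rfloor}(t)\big),\tag{4}$$
where the sink time is $t=0$. We use Eq. (4) as a definition for $t\ne0$.

Distinct components may not overlap, that is, occupy the same dimer at the same time. We apply the cluster expansion in the form of Theorem 1 of Ref. [14]. Its hypothesis is
$$\sum_{\gamma'\text{ overlapping }\gamma}|w(\gamma')|e^{f(\gamma')}\le f(\gamma)$$
for some $f\geq0$. Its conclusion is that the logarithm of the partition function is an absolutely convergent sum of cluster weights $\Phi(X)$, and that the clusters overlapping $\gamma$ have total absolute weight at most $f(\gamma)$.

The translates of $\gamma'$ which overlap $\gamma$ have measure at most $4|\gamma||\gamma'|$. By the bound for closed components, the hypothesis holds with $f=C|\varepsilon||\gamma|$, even after $w(\gamma')$ is multiplied by $e^{\theta|\gamma'|/4}$. The same estimate holds when $\gamma$ is a line.

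The dimers used by a cluster $X$ form an interval, its *shadow*. Its length $\mathrm{sh}(X)$ is at most twice the total size of the cluster. Thus
$$\sum_{X\text{ overlapping }\gamma}|\Phi(X)|\,e^{\theta\,\mathrm{sh}(X)/8}\le C|\varepsilon||\gamma|,\tag{5}$$
and
$$c(r)=\tfrac34\sum_{\text{lines }\gamma}\mathrm{sgn}(\gamma)\,w(\gamma)\exp\Big[-\sum_{X\text{ overlapping }\gamma}\Phi(X)\Big].\tag{6}$$

To justify Eq. (6), first work on a finite ring. The expansion computes the expectation in $e^{-\beta H}|D\rangle$ as $\beta\to\infty$, which is the ground-state expectation for sufficiently small $\varepsilon$. Both are analytic in $\varepsilon$ on an interval independent of $N$, so they agree on that interval. The limit $N\to\infty$ then follows from Eqs. (3) and (5).

Expanding the exponential writes Eq. (6) as a sum over *dressed lines*. These are lines together with any number of clusters overlapping them.

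## III. A RENEWAL THEORY FOR THE CORRELATIONS

### A. Regeneration sites

Consider a dimer strictly between the source and the sink. It is a *regeneration site* of type $+$ if all events on its left link precede all events on its right link. It is of type $-$ if they all follow. For a dressed line we also require that the dimer lie in no shadow.

Between the two groups of events the dimer has charge $a$. We call this time interval the *gap*. The parts on the two sides are joined only through the gap, and each factor in Eq. (4) belongs to one end. A dressed line therefore factorizes exactly into a left end, middle pieces and a right end, separated by gaps.

Give a piece spanning $n$ links the factor $z^ne^{-s\tau}$. Here $\tau$ is its signed duration, measured between the terminals or gap endpoints which bound it. A gap of type $\pm$ contributes $1/(1\pm s)$. Let $\Sigma_{\sigma\sigma'}(z,s)$ be the sum over middle pieces from type $\sigma$ to type $\sigma'$, and put
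$$m=1+s-\Sigma_{++},\qquad b=\Sigma_{+-}.$$

Time reversal preserves the weights and the signs (4), and exchanges the two types. Suppressing $z$, the lines with at least two regeneration sites consequently sum to $\mathbf E^{T}(M^{-1}-M_0^{-1})\mathbf E'$, where
$$M=\begin{pmatrix}m(s)&-b(s)\\-b(-s)&m(-s)\end{pmatrix},\quad M_0=\begin{pmatrix}1+s&0\\0&1-s\end{pmatrix},\quad\mathbf E=\begin{pmatrix}E(s)\\E(-s)\end{pmatrix}.\tag{7}$$
The function $E$ is the sum over left ends of type $+$. The vector $\mathbf E'$ is formed in the same way from the right ends.

The following estimate says that pieces without regeneration decay strictly faster than the whole line.

**Proposition 3.** *There are $z_1>1$ and $\vartheta>0$ with the following properties.*

*(a) For $(g,\varepsilon)$ in a complex neighborhood of the chosen point, the dressed lines with at most one regeneration site and sink at $(r,t)$ have total absolute weight at most $Cz_1^{-r}e^{-\vartheta|t|}$.*

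*(b) At $\varepsilon=0$ there is $z_0\in(1,z_1)$ with $\Sigma_{++}(z_0,0)=1$.*

Any piece can be turned into a line without regeneration sites by attaching intervals of length at most 1 in place of its gaps. Part (a) therefore makes $\Sigma_{\sigma\sigma'}$, $E$ and $E'$ analytic in $g$, $\varepsilon$, $|z|<z_1$ and $|\mathrm{Re}\,s|<\vartheta$. They are bounded on smaller discs and strips.

### B. Strips without free events

A *strip* of width $n$ is a diagram on $n$ consecutive dimers with no free events. Its terminals lie on the first and last dimers, and those on the first dimer have nonzero total charge. Regeneration sites are defined as before, among its interior dimers.

Let $Y_n(K)$ be the supremum, over all choices of at most $K$ terminals, of the total weight of such strips. Set
$$\kappa=\inf_K\ \liminf_{n\to\infty}\Big[-\frac1n\ln Y_n(K)\Big].$$
Every link carries an event, so $\kappa\ge\theta$ by Lemma 1. A charge can be moved across a link by two events, witnessed first from the left and then from the right. Repeating this move shows that $\kappa<\infty$.

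Fix $\Lambda=4(\kappa+2)/\theta$. By Lemma 1, strips of size greater than $\Lambda n$ have weight at most $e^{-4(\kappa+2)n}$, which will be negligible.

*Blocking.* We shall use the following construction twice. For a diagram of size at most $\Lambda n$ spanning $n$ links, cut every $d$-th link. For at least one of the $d$ offsets, the cut links carry at most $\Lambda n/d$ events. Mark these events.

By Lemma 2 with $\lambda=1/d$, the marks range over a set of measure at most $e^{o_d(1)n}$ for large $n$, where $o_d(1)\to0$ as $d\to\infty$. Given the marks, the weight is a product over $n/d-O(1)$ blocks of width $d$ and two outer regions.

Call a block *crowded* if its two cuts carry more than $K$ marks. There are at most $(2\Lambda/K)\,n/d$ crowded blocks. We bound their weights, and those of the outer regions, by 1 using Lemma 1. Summing over the offsets, or over finitely many alternatives for each block, costs another factor $e^{o_d(1)n}$.

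**Lemma 4.** *There is $\eta\in(0,\theta/8]$ such that, for every $K'$ and all sufficiently large $n$, the following holds. For any choice of at most $K'$ terminals, the strips of width $n$ without regeneration sites have total weight at most $e^{-(\kappa+\eta)n}$.*

*Proof.* Call a link between two interior dimers *tight* if:

- it has at most $R$ events, all within a time interval of length $R$;
- each of them is at time distance at least $1/R$ from every other event on this link and the two adjacent links.

We choose constants $K$, $d$ and $R$, in this order and independently of $K'$.

*Step 1: many links are tight.* An uncrowded block has weight at most $Y_d(K)\le e^{-(\kappa-\theta/100)d}$ for large $d$. If its middle link is not tight, and $R\ge\Lambda d$, one of three cases occurs.

(i) The block has size greater than $\Lambda d$. This has weight at most $e^{-\theta\Lambda d}$.

(ii) The middle link has events in two different components of the block. Some component carries nonzero charge across the block, and is thus itself a strip. A different component reaches the middle link from a terminal, so it has at least $d/2-2$ events. Sum over the division of the terminals between the first component and the rest, and drop their mutual exclusion. The weight is at most $2^KY_d(K)e^{-\theta(d/2-2)}$.

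(iii) Neither (i) nor (ii) holds. Then the middle link has at most $\Lambda d$ events within a time interval of length $\Lambda d$. So one of them is within $1/R$ of another event on the same or an adjacent link. Mark these two events. They lie within time $\Lambda d$ of a terminal, so Lemma 1 bounds the weight by $CK\Lambda d/R$.

For large $d$, and then large $R$, the three bounds add up to at most $e^{-(\kappa+\theta/3)d}$.

Now apply blocking to strips with fewer than $n/(4d)$ tight links. With $\zeta=2\Lambda/K$, their total weight decays at a rate of at least
$$(1-\zeta)\Big(\kappa-\frac\theta{100}\Big)+\Big(\frac34-\zeta\Big)\frac\theta3-o_d(1).$$
This exceeds $\kappa+\theta/8$ when $K$ and $d$ are large. It remains to treat strips with at least $n/(4d)$ tight links.

*Step 2: many tight links have a direction.* Classify the links by the sides from which their first and last events are witnessed. Call the class (left, right) *forward* and the class (right, left) *backward*. One of the four classes contains at least $L=\lceil n/(16d)\rceil$ tight links.

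Suppose that dimer $j$ is interior and the first event of link $j$ is witnessed from the left. Then link $j-1$ has an earlier first event. Dimer $j$ is empty before that event, so it too is witnessed from the left. The time-reversed statement holds for last events. Hence the links of class (left, left) form an initial segment of the strip. Along this segment the first times increase and the last times decrease.

If the segment contains $L$ tight links, take the leftmost of them and the next $L-1$ links. Their first events are ordered within a time interval of length $R$. Marking them and using Lemma 1 bounds the weight by a polynomial in $n$ times $(CR)^L/(L-1)!$. This decays faster than any exponential. The class (right, right) is treated in the same way.

By time reversal, we may now assume that there are $L$ forward tight links.

*Step 3: insertion of regeneration sites.* The charge of an interior dimer is the sum of the two adjacent heights. An event changing a height from $h$ to $h'$ can therefore be witnessed from a given side exactly when the neighboring height on that side is outside $\{h,h'\}$.

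Take a forward tight link. Let its event times be $t_1<\dots<t_k$, where $k\ge2$. Let its successive heights be $0=y_0,y_1,\dots,y_k=a\neq0$. Insert three new dimers, replacing this link by four links I–IV, and delay everything to the right by $R+10$.

- Link I is the original link, with the same witness types.
- Link II has one event in each interval $(t_p,t_{p+1})$, which takes it to a new height outside $\{y_p,y_{p+1}\}$. It has one event in $(t_k,t_k+1)$, taking it to a new height outside $\{0,a\}$. These events are witnessed from the left. Its last event lies in $(t_k+1,t_k+2)$, takes it to $a$, and is witnessed from the right. Choices of height are made by a fixed rule.
- Link IV is a copy of I delayed by $R+10$, with each event displaced independently by at most $1/(3R)$.
- Link III is obtained from IV as II is obtained from I, with space and time reversed and $a$ added to all heights.

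Each required new height exists, because two values are allowed and at most one is the current value. Link II can witness every event of I except the first, which is witnessed from the left by assumption. Likewise III can witness every event of IV except the last. All events of II precede all events of III, so these links witness each other's remaining events. Tightness ensures that the displacements do not change the order of events on any original dimer. The result is thus a valid strip.

The middle new dimer is a regeneration site. The other two are not, because their left and right events interlace. After integration over the new times, the insertion multiplies the weight by at least a constant $\nu=\nu(R,g)\in(0,1)$. Indeed, the number of new events and the change in $\ell$ are bounded, and each new time ranges over an interval of length at least $1/(3R)$.

Perform this insertion at any $p=\lfloor\nu L/3\rfloor$ of the $L$ links. Since the original strip had no regeneration site, the image determines both the chosen links and the original strip. The change of time variables has Jacobian 1. The right terminals are delayed by $p(R+10)$, whichever links are chosen.

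The total weight $\mathcal W$ of the original strips therefore satisfies
$$3^p\,\mathcal W\le\binom Lp\nu^p\,\mathcal W\le Y_{n+3p}(K').$$
By the definition of $\kappa$, the right side is at most $e^{-\kappa n+o(n)}$. Thus $\mathcal W$ decays at a rate of at least $\kappa+\nu/(48d)$. Taking $\eta=\min\{\theta/16,\ \nu/(96d)\}$ proves the lemma. ∎

### C. Proof of Proposition 3

*Part (a).* We prove the bound $Cz_1^{-r}$ at the fixed value of $g$, with an extra factor $e^{2\vartheta|\gamma|}$ in the sum. One half of this factor gives the decay in $t$, since $|t|\le|\gamma|$. The other half absorbs a small complex change of $g$ in $w(\gamma)$. Equation (5) is uniform under such a change.

Use blocking with new constants $K'$ and $d'$. A shadow meets at most $\mathrm{sh}(X)/d'+2$ blocks. Give each cluster an extra factor $e^{\eta d'}$ for each block that its shadow meets. By Eq. (5), the absolute sum over dressings of $\gamma$ is still at most $\exp(C_{d'}|\varepsilon||\gamma|)$.

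If $2\vartheta+C_{d'}|\varepsilon|\le\theta/4$, Eq. (3) shows that lines with $|\gamma|>\Lambda r$ contribute at most $Ce^{-(\kappa+2)r}$.

For the other lines, mark the free events as well as the events on the cuts. By Lemma 2, each additional mark costs a factor $Cd'^2|\varepsilon|$. We make this smaller than $\frac12e^{-(\kappa+\eta)d'}$. An uncrowded block is then of one of three kinds.

1. It contains a free event, which supplies the factor $e^{-(\kappa+\eta)d'}$.
2. It is a strip without regeneration sites. Lemma 4 supplies the same factor.
3. It is a strip with a regeneration site. Its weight is at most $e^{-(\kappa-\eta/8)d'}$ for large $d'$. All such blocks except at most one must meet a shadow, because the dressed line has at most one regeneration site. Removing the extra cluster factors then gains $e^{-\eta d'}$ for each of them.

The total decays in $r$ at a rate of at least
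$$\Big(1-\frac{2\Lambda}{K'}\Big)\Big(\kappa+\frac{7\eta}8\Big)-o_{d'}(1)-(2\vartheta+C_{d'}|\varepsilon|)\Lambda.$$
Choose $K'$ large, then $d'$ large, and then $\vartheta$ and $|\varepsilon|$ small. The rate exceeds $\kappa+\eta/2$, which proves (a) with $z_1=e^{\kappa+\eta/2}$.

*Part (b).* Set $\varepsilon=0$. A piece between sites of opposite types would have to begin or end with a free event. So all regeneration sites of a strip have the same type, which we may take to be $+$.

Suppose that $\Sigma_{++}(z_*,0)\le1$ for $z_*=e^{\kappa+\eta/4}$. Then the chains of gaps and middle pieces spanning $k$ links have total weight at most $z_*^{-k}$.

Cut a strip of size at most $\Lambda n$, with at most $K$ terminals, at its first and last regeneration sites. Turn the left end into a strip by adding a terminal within unit time after the last event on its last link. This terminal lies within time $\Lambda n+1$ of a given terminal. By Lemma 4, left ends of width $k$ therefore have total weight at most $Cne^{-(\kappa+\eta)k}$.

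The right end, together with its gap, is a strip whose new terminal is fixed by the preceding pieces. For width $k$, its weight is at most $Ce^{-(\kappa+\eta)k}$. Strips without any regeneration site are covered directly by Lemma 4.

Summing over the two cuts gives $Y_n(K)\le C_Kn^3z_*^{-n}$ for every $K$. This contradicts the definition of $\kappa$. Hence $\Sigma_{++}(z_*,0)>1$, and there is a root $z_0<z_*$.

Finally, a chain spanning $k$ links has size at least $k$. By Lemma 1, its weight integrated over the duration is at most $Ce^{-\theta k/2}$. So the renewal series converges for $z<e^{\theta/2}$, and $z_0>1$. ∎

## IV. RESULTS AND DISCUSSION

**Theorem.** *Every point of the line $2J_2+\delta=1$ with $0<\delta<1$ has a neighborhood in the $J_2$–$\delta$ plane in which the following statements hold.*

*(i) If $\varepsilon\neq0$, then for all spins $i,l$ in different dimers,*
$$\mathrm{sign}\big[(-1)^{l-i}\langle\vec S_i\cdot\vec S_l\rangle\big]=\mathrm{sign}(1-\delta-2J_2).$$

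*(ii) There are real-analytic functions $z_\pm(g,\varepsilon)>1$, equal at $\varepsilon=0$ and with $\partial_\varepsilon(z_--z_+)>0$, such that as $r\to\infty$,*
$$c(r)\sim\begin{cases}\ \ \,\mathcal A_+\,r^{-1/2}z_+^{-r},&2J_2+\delta<1,\\ -\mathcal A_-\,r^{-3/2}z_-^{-r},&2J_2+\delta>1,\end{cases}\qquad\mathcal A_\pm>0.$$
*In units of dimers, $\xi^{-1}=\ln\min(z_+,z_-)$. Thus $\xi$ has a nonzero limit and a kink at the line.*

*(iii) At fixed $g$, let $\varepsilon\to0$ and $r\to\infty$ with $r(z_--z_+)/(2z_0)\to\lambda\in\mathbb R$. Then, with a constant $\mathcal A>0$ and the modified Bessel functions $I_0,I_1$,*
$$c(r)\sim\mathcal A\,\varepsilon\,\Big(\frac{z_++z_-}2\Big)^{-r}\big[I_0(\lambda)+I_1(\lambda)\big].$$

*(iv) The static structure factor has its only maximum on $[0,2\pi]$ at $q=\pi$.*

The amplitudes depend on the positions of the two spins within their dimers, but $z_\pm$ do not. We prove the theorem in the following three subsections.

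### A. The two branch points

Let $F(z)=\sum_{r\ge1}c(r)z^r$. For small $z$, Eq. (7) gives
$$F(z)=F_0(z)+\frac34\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\mathbf E^T(M^{-1}-M_0^{-1})\mathbf E'\Big|_{s=i\omega}.\tag{8}$$
Here $F_0$ collects the lines with at most one regeneration site and is analytic for $|z|<z_1$. The other lines contain at least two gaps. Their weight is therefore continuous in $t$, and its transform is $O(\omega^{-2})$. This justifies Fourier inversion at $t=0$.

At $\varepsilon=0$ we have four facts.

1. The function $b$ vanishes, and $\partial_\varepsilon b(z_0,0)\ge z_0>0$. All terms of first order in $\varepsilon$ are positive, and a single free event on one link contributes $\varepsilon z$.
2. We have $\partial_zm<0$ and $\partial_sm>0$ at $(z_0,0)$. The pieces in $\Sigma_{++}$ have positive weight. They also have nonnegative duration, since their earliest event must be witnessed by the incoming gap.
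3. For $|z|\le z_0$ and real $\omega$, $m(z,i\omega)$ vanishes only at $(z_0,0)$. Indeed $|\Sigma_{++}|\le1\le|1+i\omega|$, and the coefficient of $z$ in $\Sigma_{++}(z,0)$ is positive.
4. Both $E(z_0,0)$ and $E'(z_0,0)$ are positive. In a left end of type $+$ the source is the earliest operation, and in a right end of type $+$ the sink is the latest. The heights in Eq. (4) then lie in $\{0,a\}$, so all signs are positive.

By facts 1 and 2, $m(z,0)-b(z,0)$ and $m(z,0)+b(z,0)$ have simple zeros near $z_0$. Call them $z_+$ and $z_-$, respectively. They are analytic in the parameters and real for real parameters, and
$$z_--z_+=\frac{2\,\partial_\varepsilon b}{|\partial_zm|}\,\varepsilon+O(\varepsilon^2).\tag{9}$$

Both $\det M$ and $\mathbf E^T(\mathrm{adj}\,M)\mathbf E'$ are even in $s$, and so are analytic in $u=s^2$. At $\varepsilon=0$ and $z=z_0$, we have $\det M=-(\partial_sm)^2u+O(u^2)$. Near this point we may therefore write
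$$\det M=U(z,u)\,[\Theta(z)-u],$$
with $U$ and $\Theta$ analytic and $U$ positive at the base point. At $s=0$,
$$U\Theta=(m-b)(m+b),\qquad\mathbf E^T(\mathrm{adj}\,M)\mathbf E'=2EE'(m+b).\tag{10}$$

Choose $\rho,\omega_0>0$ so that this factorization holds for $|z-z_0|<\rho$ and $|s|<2\omega_0$, with $|\Theta|<\omega_0^2/4$. By fact 3 and compactness, we can choose $z_2\in(z_0,z_0+\rho/4)$ with $z_2<z_1$ and shrink the parameter neighborhood so that the following holds. All zeros of $\det M(z,i\omega)$ with $|z|\le z_2$ and $\omega$ real lie in $|z-z_0|<\rho/2$, $|\omega|<\omega_0$. Only this region can produce a singularity in Eq. (8).

Put $f(z,u)=\mathbf E^T(\mathrm{adj}\,M)\mathbf E'/U$. The quotient $[f(z,-\omega^2)-f(z,\Theta)]/(\Theta+\omega^2)$ is analytic, and
$$\int_{-\omega_0}^{\omega_0}\frac{d\omega}{2\pi}\,\frac1{\Theta+\omega^2}=\frac1{2\sqrt\Theta}+(\text{a function analytic in }\Theta).$$
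So the singular part of $F$ is $\frac38f(z,\Theta)/\sqrt\Theta$.

By Eq. (10), $f(z,\Theta)$ is $m+b$ times an analytic function, whose value at the base point is $2EE'/U>0$. Consequently $F$ continues to the disc $|z|\le z_2$ slit along the segment from $z_+$ to $z_-$. Near $z_0$,
$$F(z)=(\text{analytic})+Q(z)\sqrt{\frac{z_--z}{z_+-z}}.\tag{11}$$
The function $Q$ is analytic, and positive for real arguments near the base point. The square root is positive for real $z$ to the left of the slit. We shrink the parameter neighborhood further so that $|z_\pm-z_0|<(z_2-z_0)/2$.

### B. The correlations

In Cauchy's formula for $c(r)$, move the contour to $|z|=z_2$ and collect the contribution of the slit. With $x_v=z_++v(z_--z_+)$, this gives
$$c(r)=\frac{z_--z_+}\pi\int_0^1Q(x_v)\,x_v^{-r-1}\sqrt{\frac{1-v}v}\;dv+O\big(|\varepsilon|z_2^{-r}\big).\tag{12}$$
The factor $|\varepsilon|$ in the error follows from the Schwarz lemma. The integral over the circle is analytic in $\varepsilon$ and bounded by $Cz_2^{-r}$. It vanishes at $\varepsilon=0$, where $c(r)=0$ and $z_+=z_-$.

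For $\varepsilon>0$, the integral in Eq. (12) is dominated at large $r$ by $v=0$. For $\varepsilon<0$ it is dominated by $v=1$. Laplace's method gives (ii), with
$$\mathcal A_+=Q(z_+)\sqrt{\frac{z_--z_+}{\pi z_+}},\qquad\mathcal A_-=\frac{Q(z_-)}2\sqrt{\frac{z_-}{\pi(z_+-z_-)}}.$$

The substitution $v=(1-\cos\phi)/2$ gives (iii), since
$$\frac1\pi\int_0^\pi e^{\lambda\cos\phi}(1+\cos\phi)\,d\phi=I_0(\lambda)+I_1(\lambda).$$

By Eq. (9), the first term of Eq. (12) has the sign of $\varepsilon$. Its magnitude is at least a constant times $|\varepsilon|[(z_0+z_2)/2]^{-r}$. This proves (i) for $r\ge r_0$, where $r_0$ does not depend on $\varepsilon$.

For the finitely many $r<r_0$, it suffices to show that $\partial_\varepsilon c(r)>0$ at $\varepsilon=0$. Both terminals are at time zero. A line with an event before that time must begin with a free event, and a line with an event after it must end with one. So every line has a free event. If there is exactly one, all events lie on the same side of time zero, and the sign (4) is positive.

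Such lines exist: create two charges by a free event on link $0$, and move one of them to dimer $r$ by witnessed events. The derivative is therefore positive. Shrinking the neighborhood once more completes the proof of (i).

### C. The structure factor

Define
$$S(q)=\frac12\sum_{i=1,2}\sum_l\cos[q(l-i)]\,\langle\vec S_i\cdot\vec S_l\rangle.$$
Comparing the ground-state energy with that of $|D\rangle$ gives $(1-4g)\langle n_j\rangle\le3|\varepsilon|$. Hence $\langle\vec S_1\cdot\vec S_2\rangle=-\frac34+O(\varepsilon)$. Equation (12) bounds all correlations between different dimers by $C|\varepsilon|$ times a decaying exponential.

It follows that $S(q)=\frac34(1-\cos q)+O(\varepsilon)$, uniformly together with its first two derivatives. Since $S$ is symmetric about $\pi$, its nondegenerate maximum stays there. This proves (iv). The curvature argument was given for $\delta=0$ in Ref. [4]; the estimates above make it rigorous for $0<\delta<1$. ∎

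### D. Comparison with an ordinary disorder point

At a disorder point of the kind described in Ref. [8], the branch points separate as the square root of the distance from that point. They are then real on one side and complex on the other.

Here they correspond to the combinations of forward and backward propagation which are even and odd under time reversal. These are split by the amplitude $b$ for creating or annihilating a pair of triplets. The splitting is linear in $\varepsilon$ and real for both signs. The even mode dominates to the left of the line, and the odd mode to the right. The factor $m+b$ in the numerator of Eq. (10) suppresses the odd mode, which produces the power $r^{-3/2}$.

The theorem also shows that a reversal of the short-distance correlations is not evidence of a spiral. Near the line, every correlation between different dimers reverses, at all distances.

## V. SUMMARY

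For every $0<\delta<1$, we have proved that the spin correlations remain commensurate on both sides of the line $2J_2+\delta=1$. They obey the Néel sign rule just to its left and the reversed rule just to its right. The prefactor of their exponential decay changes from $r^{-1/2}$ to $r^{-3/2}$, with the crossover function $I_0+I_1$. The correlation length has a nonzero limit and a kink, and the structure factor keeps its peak at $\pi$. Any spiral region, whether defined in real space or in momentum space, is therefore separated from each of these points of the line.

Our neighborhoods are not explicit and are not claimed to be uniform as $\delta\to0$ or $\delta\to1$. The theorem does not cover the Majumdar–Ghosh point, and it does not locate the onset of incommensurability further to the right.
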